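# Universality of urn processes of balance three for nonlinear dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenig, Gleria, Rocha Filho, Figueiredo and Hernández-Bermejo related a quasi-polynomial differential system to an urn process when its invariant matrix has integer entries and constant row sums. We remove both conditions. Every quasi-polynomial system with real coefficients and real exponents is solved exactly, with no change of time, by history generating functions of an ordinary urn in which each drawn ball is returned together with three new balls. The urn depends only on the size of the system, and the coefficients enter through real weights given to the colours. A single urn with $O(d^3\log^{10}d)$ colours serves all quadratic systems in dimension $d$, and at least $d^3/2$ colours are necessary. The proof rests on a new canonical form, which also gives an exact embedding into Lotka–Volterra systems with three unit interactions per variable.

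## 1. Introduction

The purpose of this work is to extend the correspondence between urn processes and nonlinear differential systems to all quasi-polynomial and all polynomial systems, using only urns of a very plain kind.

An urn with $K$ colours is specified by a $K\times K$ matrix $R$, which here always has nonnegative integer entries. At each step a ball is drawn uniformly at random. If its colour is $\alpha$, it is put back along with $R_{\alpha\beta}$ new balls of each colour $\beta$. The urn has *balance* $\sigma$ if all rows of $R$ sum to $\sigma$, and it is *irreducible* if $R$ is. Flajolet, Dumas and Puyhaubert [1] expressed the generating function of the histories of an urn through a differential system with monomial right-hand sides.

On the deterministic side, a quasi-polynomial (QP) system is a system on the open positive orthant of the form
$$
\dot x_i=x_i\sum_{j=1}^N A_{ij}\prod_{k=1}^n x_k^{B_{jk}},\qquad i=1,\dots,n, \tag{1}
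$$
with real matrices $A$ and $B$. It has a Lotka–Volterra (LV) and a monomial canonical form, both governed by the matrix $BA$ [2,3,4]. Brenig et al. [5] combined the monomial form with [1]. They obtained an equivalence between (1) and an urn when $BA$ is an integer matrix with constant row sums, and asked whether urns can be generalized to cover non-integer matrices. Urns with real or random replacements have been studied in [6,7]. We show that no generalization of the urn is needed, provided that more colours and weights of both signs are allowed.

Several reductions to standard formats precede ours.

- Kerner [8] obtained quadratic systems with coefficients $0$ and $1$ by moving the parameters into the initial values.
- Savageau and Voit [9] obtained two monomials per equation by writing variables as products.
- The reduction of the degree and the reduction of the number of monomials were unified in [10]. Later work on the degree is surveyed in [11].
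- Andrade, Frongillo and Piliouras [12] used the LV form to approximate smooth flows by replicator equations.

In these formats the number of terms per equation, or the number of factors per term, is allowed to grow with the system. An urn of fixed balance requires a single term with a bounded number of factors. The two requirements work against each other. Naming a product creates a sum in its derivative, and splitting a sum creates new factors. We know of no earlier general reduction that meets both.

We resolve the conflict by passing to derivatives of high order. A sum of $2^\ell$ terms can be produced by three-factor equations at the cost of $2\ell+1$ derivatives. On the other hand, the number of terms in the $r$-th derivatives of a suitable family of functions grows only polynomially in $r$. For large $r$ the system therefore closes. We borrow the product splitting from [9] and the treatment of constants from [8]. To count terms we use the Newton iteration for power series [13,14], in the spirit of depth reduction for arithmetic circuits [15].

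Section 2 derives the new canonical form, and Section 3 turns it into an urn. Section 4 contains the main result, an example and some consequences. Section 5 lists open questions.

## 2. A canonical form with three factors

### 2.1 Quadratic systems and networks

We work with homogeneous quadratic systems
$$
\dot y=Q(y,y),\qquad y\in\mathbb R^d, \tag{2}
$$
where $Q:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ is symmetric and bilinear.

To bring (1) to this form, put $u_j=\prod_k x_k^{B_{jk}}$ and $v=Au$. Then
$$\dot u_j=u_j(Bv)_j,\qquad \dot v_i=\sum_jA_{ij}u_j(Bv)_j.$$
So $y=(v,u)$ satisfies (2) with $d=n+N$, and
$$
x_i(t)=x_i(0)\exp\int_0^t y_i,\qquad i=1,\dots,n. \tag{3}
$$
A polynomial system of degree at most $\delta$ also reduces to (2). One takes as variables all monomials of degree at most $\delta$, including $1$.

A **network** on an interval is a finite indexed family of positive smooth functions in which every member $V$ satisfies an equation
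$$
\dot V/V=c_V\,V_1V_2V_3 . \tag{4}
$$
Here $c_V$ is a real constant, and each factor $V_i$ is a member, the reciprocal of a member, or the constant $1$. The **wiring** of the network records which factors occur in which equation. It does not record the constants $c_V$.

### 2.2 Derivatives of high order

For a polynomial $p$ on $\mathbb R^d$, let $Dp=\nabla p\cdot Q(y,y)$ be its derivative along (2). Constants implied by $O(\cdot)$ in counting statements are absolute.

**Lemma 1.** *For all $d,m\ge1$ there is a family $S$ of $O(d^2m^3)$ polynomials, containing $1,y_1,\dots,y_d$, with the following property. Each $s\in S$ has a list of $O(dm^5)$ pairs $(s',s'')$ of members of $S$ such that each of $s,Ds,\dots,D^ms$ is a linear combination of the listed products $s's''$. The polynomials and the coefficients depend on $Q$, but the index set of $S$ and the lists do not.*

**Proof.** Let $\eta(t)$ be the local solution of (2) with $\eta(0)=y$, and put $L(t)=2Q(\eta(t),\cdot)$. Define the matrix $J(t,\tau)$ by $\partial_tJ=L(t)J$ and $J(\tau,\tau)=\mathrm{Id}$. Expand
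$$
\eta=\sum_k\eta_kt^k,\qquad L=\sum_kL_kt^k,\qquad J=\sum_{a,b}J_{a,b}\,t^a\tau^b .
$$
The entries of all these coefficients are polynomials in $y$. Moving $y$ along its trajectory translates $t$ and $\tau$, so
$$
D\eta_k=(k+1)\eta_{k+1},\qquad DL_k=(k+1)L_{k+1},\qquad
DJ_{a,b}=(a+1)J_{a+1,b}+(b+1)J_{a,b+1}. \tag{5}
$$
We first prove two statements, for an integer $\mu\ge1$.

**(a)** *If $\mu\le k\le2\mu$, then $\eta_k$ is a linear combination of the vectors $J_{a,b}L_p\eta_q$ with $a+b\le k-\mu$ and $p,q<\mu$.*

Let $\tilde\eta$ be the part of $\eta$ of degree less than $\mu$, and let $e=\eta-\tilde\eta=O(t^\mu)$. Then
$$
\dot e=Le-Q(e,e)+\rho,\qquad \rho=Q(\tilde\eta,\tilde\eta)-\dot{\tilde\eta}.
$$
The first equation shows that $\rho=O(t^{\mu-1})$. Since $\dot{\tilde\eta}$ has no term of degree $\mu-1$ or more, $\rho$ is the sum of the terms $\frac12L_p\eta_qt^{p+q}$ with $p,q<\mu$ and $p+q\ge\mu-1$. Variation of constants gives
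$$
e(t)=\int_0^tJ(t,\tau)\rho(\tau)\,d\tau+O(t^{2\mu+1}).
$$
The terms contributing to $t^k$ have $a+b+p+q=k-1$, which proves (a).

**(b)** *If $k\ge\mu$, each coefficient of $J$ of total degree $k$ is a linear combination of the matrices $J_{a,b}L_pJ_{a',b'}$ with $a+b\le k-\mu$, $p<k$ and $a'+b'<\mu$.*

Let $\tilde J$ be the part of $J$ of total degree less than $\mu$, and let $\Delta=J-\tilde J$. Every homogeneous part of $J$ of positive degree vanishes at $t=\tau$, so $\Delta(\tau,\tau)=0$. Moreover
$$\partial_t\Delta=L\Delta+\rho,\qquad \rho=L\tilde J-\partial_t\tilde J.$$
As before, $\rho$ is the sum of the terms $L_pJ_{a',b'}t^{p+a'}\tau^{b'}$ with $a'+b'<\mu$ and $p+a'+b'\ge\mu-1$. We have
$$
\Delta(t,\tau)=\int_\tau^tJ(t,\theta)\rho(\theta,\tau)\,d\theta .
$$
The terms of total degree $k$ have $a+b+p+a'+b'=k-1$, which proves (b).

Now let $S$ consist of $1$ and of the entries of the following five families:

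1. $\eta_k$, for $k\le6m$;
2. $L_k$, for $k\le5m$;
3. $J_{a,b}$, for $a+b\le3m$;
4. $L_p\eta_q$, for $p,q\le4m$;
5. $L_pJ_{a,b}$, for $p\le4m$ and $a+b\le m$.

There are $O(d^2m^3)$ of them. We apply $D^j$ with $j\le m$ to each family and use (5). A single member $s'$ of $S$ counts as the product $1\cdot s'$.

- Family 1 gives multiples of $\eta_k$ with $k\le7m$. For $k>6m$, statement (a) with $\mu=4m$ expresses $\eta_k$ through products of families 3 and 4.
- Family 2 gives multiples of $L_k=2Q(\eta_k,\cdot)$ with $k\le6m$. Each entry is a linear combination of the $d$ entries of $\eta_k$.
- Family 3 gives coefficients of $J$ of total degree $k\le4m$. For $k>3m$, statement (b) with $\mu=m$ expresses them through products of families 3 and 5.
- Family 4 gives, by the Leibniz rule, products of families 2 and 1.
- Family 5 gives, in the same way, products of families 2 and 3.

In each case the products needed for one entry are labelled by one summation index in $\{1,\dots,d\}$ and by at most five indices not exceeding $7m$. These labels do not depend on $Q$. ∎

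### 2.3 Sums obtained from products

In the rest of this section $I=[0,T)$, with $0<T\le\infty$.

**Lemma 2.** *Let $\ell\ge1$. Let $f$ be smooth on $I$, with $f^{(j)}(0)>0$ for $0\le j\le2\ell$, and suppose that*
$$
f^{(2\ell+1)}=\sum_{\mu=1}^{2^\ell}c_\mu\phi_\mu .
$$
*Assume that the $c_\mu$ are real constants, that the $\phi_\mu$ are positive and smooth, and that $c_{2i-1}\phi_{2i-1}+c_{2i}\phi_{2i}>0$ on $I$ for every $i$.*

*Then $f$ belongs to a family of $2^{\ell+2}-3$ positive functions, each of which satisfies either an equation (4) with factors from this family and its reciprocals, or an equation $\dot V/V=\phi_\mu V^{-1}$. The pattern of these equations depends only on $\ell$.*

**Proof.** Since $f^{(2\ell+1)}>0$, the function $f$ and its first $2\ell$ derivatives are positive on $I$. We use induction on $\ell$. The first step is to write
$$
\ddot f=b_1a_1+b_2a_2 \tag{6}
$$
with constants $b_i$ and positive functions $a_i$.

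If $\ell=1$, take $b_i=c_i$ and let $a_i$ be a primitive of $\phi_i$. At least one $c_i$ is positive, so we can choose $a_1(0),a_2(0)>0$ such that (6) holds at $t=0$. Then (6) holds on $I$, and $\dot a_i/a_i=\phi_ia_i^{-1}$.

If $\ell>1$, take $b_1=b_2=1$. Let $a_1^{(2\ell-1)}$ and $a_2^{(2\ell-1)}$ be the first and second halves of the given sum, with $a_i^{(j)}(0)=\frac12f^{(j+2)}(0)$ for $j\le2\ell-2$. Then (6) holds, and the induction hypothesis applies to $a_1$ and $a_2$.

In both cases define positive functions $P_1,P_2$ by
$$\dot P_i/P_i=b_ia_i/\dot f,\qquad P_1(0)=\dot f(0),\qquad P_2(0)=1.$$
By (6), the product $P_1P_2$ has the same logarithmic derivative as $\dot f$. Hence $P_1P_2=\dot f$, and
$$
\dot f/f=P_1P_2f^{-1},\qquad \dot P_i/P_i=b_i\,a_iP_1^{-1}P_2^{-1}\quad(i=1,2). \tag{7}
$$
These equations have the form (4). The size $n_\ell$ of the family satisfies $n_1=5$ and $n_\ell=2n_{\ell-1}+3$. ∎

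### 2.4 Closing the network

Let $d\ge2$, and let $y(t)$ be a solution of (2) that is bounded on $I$. All polynomials below are evaluated along this solution. Take $S$ from Lemma 1 with $m=2r$, and put $E=e^{\lambda t}$. The integer $r$ and the number $\lambda\ge1$ will be fixed shortly.

The **principal members** of the network are the functions
$$
h=E^\gamma(C+p),
$$
of two kinds:

- $\gamma=1$ and $p=D^js$, with $s\in S$ and $0\le j\le r$;
- $\gamma=2$ and $p=s's''$, with $(s',s'')$ on one of the lists.

The constant $C$ is chosen so that $C+p\ge1$ on $I$ for all these $p$. By the Leibniz rule,
$$
h^{(k)}=(\gamma\lambda)^kh+\sum_{i=1}^k\binom ki(\gamma\lambda)^{k-i}E^\gamma D^ip . \tag{8}
$$
We take $k=r$ and rewrite each term of the sum.

If $\gamma=1$, then $D^ip=D^{i+j}s$ with $i+j\le m$. This is a combination of the products on the list of $s$, and
$$
E\,s's''=E^{-1}\cdot E^2(C+s's'')-CE .
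$$

If $\gamma=2$, then $D^ip$ is a combination of products $D^as'\,D^bs''$ with $a,b\le r$, and
$$
E^2D^as'\,D^bs''=\big[E(C+D^as')-CE\big]\big[E(C+D^bs'')-CE\big].
$$

In both cases we arrive at
$$
h^{(r)}=(\gamma\lambda)^rh+\sum_{\mu=1}^{\nu}c_\mu\phi_\mu , \tag{9}
$$
with the following properties.

- Each $\phi_\mu$ is a product of two factors chosen among $1$, $E$, $E^{-1}$ and the principal members. The choice does not depend on $Q$ or $y$.
- Each $\phi_\mu/E^\gamma$ is positive, bounded on $I$, and independent of $\lambda$.
- Each $c_\mu$ is a polynomial in $\lambda$ of degree at most $r-1$.
- We have $\nu=O(dr^5)$ if $\gamma=1$, and $\nu=O(r^2)$ if $\gamma=2$.

By repeating terms with coefficient zero we may assume that $\nu=2^{\ell-1}$, where $\ell\ge1$ depends on the member $h$. Since $\ell=O(\log(dr))$, there is an integer $r=O(\log d)$, depending only on $d$, such that
$$r\ge2\ell+2\quad\text{for every principal member.}$$
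We fix this $r$.

Next we fix $\lambda$. We have $h\ge E^\gamma$, and every polynomial is bounded along $y$. So (8) and (9) show that for large $\lambda$ the inequalities
$$
h^{(k)}>0\quad(0\le k\le r),\qquad \nu^{-1}(\gamma\lambda)^rh+c_\mu\phi_\mu>0\quad(1\le\mu\le\nu) \tag{10}
$$
hold on all of $I$, for every principal member.

Split the first term of (9) into $\nu$ equal parts, and pair one part with each $c_\mu\phi_\mu$. By (10), Lemma 2 applies to $f=h^{(r-2\ell-1)}$. Its equations $\dot V/V=\phi V^{-1}$ have the form (4), because each $\phi$ is a product of two admissible factors (we read $h$ as $h\cdot1$). The lower derivatives $V=h^{(k)}$, for $0\le k<r-2\ell-1$, satisfy
$$
\dot V/V=h^{(k+1)}\cdot V^{-1}\cdot1 .
$$
This gives an equation of the form (4) for $h$ itself and for every auxiliary function introduced.

It remains to add $E$ and the output functions. Given $\xi_1,\dots,\xi_d>0$, put
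$$
F=e^{-Ct},\qquad G_i=\xi_i\exp\int_0^t(C+y_i).
$$
The equations $\dot E/E=\lambda$, $\dot F/F=-C$ and $\dot G_i/G_i=[E(C+y_i)]\cdot E^{-1}\cdot1$ have the form (4). The family is now a network.

There are $O(d^2r^4)$ principal members with $\gamma=1$, each needing $O(dr^5)$ functions. There are $O(d^3r^8)$ with $\gamma=2$, each needing $O(r^2)$ functions. The total is $O(d^3r^{10})$.

We also note that passing repeatedly from a member to one of its factors can always lead to the constant $1$. Indeed, $1$ is a factor in the equations of $E$, $F$, the $G_i$, the principal members and their lower derivatives. By (7), every function supplied by Lemma 2 leads to some $\phi$, and hence to $E$ or to a principal member.

We have proved the following.

**Theorem 1.** *For each $d\ge2$ there is a wiring with $O(d^3\log^{10}d)$ members, including $F,G_1,\dots,G_d$, in which every member leads to the constant $1$, and which has the following property. For every $Q$, every solution $y$ of (2) bounded on $[0,T)$, and all $\xi_i>0$, there is a network on $[0,T)$ with this wiring such that*
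$$
F(t)\,G_i(t)=\xi_i\exp\int_0^ty_i,\qquad i=1,\dots,d .
$$

## 3. Urn processes and networks

Give a real weight $w_\alpha$ to each colour of an urn. For a composition $U$ write $w^U=\prod_\alpha w_\alpha^{U_\alpha}$, with $0^0=1$. A history of length $k$ is a sequence of $k$ draws, the balls being regarded as distinguishable. Let $U_k$ be the composition at its end. For a given initial composition $U_0$, the history generating function is
$$
H(w,t)=\sum_{k\ge0}\frac{t^k}{k!}\sum_{\text{histories of length }k}w^{U_k}.
$$

Let $R_\alpha$ be the row of colour $\alpha$. The operator $\mathcal D=\sum_\alpha w_\alpha w^{R_\alpha}\partial/\partial w_\alpha$ sends $w^U$ to $\sum_\alpha U_\alpha w^{U+R_\alpha}$, so the inner sum above equals $\mathcal D^kw^{U_0}$. This operator is also differentiation along the polynomial system
$$
\dot X_\alpha=X_\alpha\,X^{R_\alpha},\qquad X(0)=w. \tag{11}
$$
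Taylor's formula gives the known identity below. Its derivation uses neither the balance nor the signs of the weights.

**Theorem 2** (Flajolet, Dumas, Puyhaubert [1]; see also [5]). *For every $w\in\mathbb R^K$ and small $|t|$, we have $H(w,t)=X(t)^{U_0}$.*

We also write $H$ for the analytic continuation along the real axis. In a balanced urn all histories of a given length are equally likely. For balance $3$ and two initial balls this gives
$$
\partial_t^kH(w,0)=2\cdot5\cdots(3k-1)\;\mathbb E\big[w^{U_k}\big]. \tag{12}
$$

**Lemma 3.** *Consider a wiring with $M$ members, each of which leads to the constant $1$. There is an irreducible urn of balance $3$ with at most $8M+4$ colours, one of them named after each member, with the following property. Every network with this wiring extends to a real solution of (11), on the same interval, in which $X_V=V$ for each member $V$.*

**Proof.** Adjoin the reciprocals of all members. The function $1/V$ satisfies (4) with the same factors as $V$ and the constant $-c_V$. Adjoin also the function $1$, with constant $0$ and factors $1,1,1$. Every factor is now a member of the enlarged family.

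For each $V$ in this family introduce two colours $V$ and $V^*$, and put
$$
X_V=V,\qquad X_{V^*}=c_VV_1 .
$$
The replacement rules are:

- when $V$ is drawn, add balls of colours $V^*$, $V_2$ and $V_3$;
- when $V^*$ is drawn, add the same three balls as for the colour $V_1$.

Equation (11) for $X_V$ is exactly (4). It holds for $X_{V^*}$ because this function is a constant multiple of $V_1$. The rules depend only on the wiring.

Say that a colour has type $V$ if it has been assigned the rule of $V$. That rule adds colours of types $V_1,V_2,V_3$, and the rule of $1$ adds the colour $1^*$. So every colour leads to $1^*$.

Since $X_{1^*}=0$, we may change the rule of $1^*$ without affecting (11). Enumerate the colours as $\alpha_1,\dots,\alpha_{K_0}$, where $K_0=4M+2$. Put $o_1=1^*$, and introduce new colours $o_2,\dots,o_{K_0}$ with $X_{o_i}=0$. Let a draw of $o_i$ add balls of colours $o_{i+1},o_{i+1},\alpha_i$, with indices modulo $K_0$. Then (11) still holds, and $1^*$ leads to every colour. ∎

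## 4. General dynamical systems and urns of balance three

### 4.1 Main result

**Theorem 3.** *For each $d\ge2$ there is an irreducible urn $\mathcal U_d$ of balance $3$, with nonnegative integer replacement matrix and $O(d^3\log^{10}d)$ colours, together with $d$ initial compositions of two balls each. Their history generating functions $H_1,\dots,H_d$ have the following properties, where $0<T\le\infty$.*

*(i) Let $y$ be a solution of any system (2), bounded on $[0,T)$, and let $\xi_1,\dots,\xi_d>0$. There are real weights $w$ such that the solution of (11) exists on $[0,T)$ and*
$$
H_i(w,t)=\xi_i\exp\int_0^ty_i\qquad(0\le t<T,\ 1\le i\le d).
$$

*(ii) Let $x$ be a solution of any QP system (1) with $n+N=d$, the real matrices $A$ and $B$ being arbitrary. There are real weights $w$ such that*
$$
x_i(t)=H_i(w,t),\qquad i=1,\dots,n,
$$
*throughout the interval of existence of $x$. If the monomials $\prod_kx_k^{B_{jk}}$ are bounded on $[0,T)$, the weights can be chosen so that the whole solution of (11) exists on $[0,T)$.*

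**Proof.** Apply Lemma 3 to the wiring of Theorem 1. Let the $i$-th initial composition consist of one ball of colour $F$ and one of colour $G_i$. For a network given by Theorem 1, take the corresponding solution $X$ of (11) and put $w=X(0)$. Theorem 2 gives $H_i=FG_i$, which proves (i).

For (ii), use the reduction (3) with $\xi_i=x_i(0)$ for $i\le n$, and $\xi_i=1$ otherwise. If the monomials are bounded on $[0,T)$, then so is $y=(v,u)$, and (i) applies. This is always the case for small $T$. So $H_i$ and $x_i$ have the same Taylor series at $0$, and the analytic function $x_i$ is the continuation of $H_i$. ∎

Finding the weights does not require solving the system. They are obtained from $Q$, $y(0)$, $\xi$, $C$ and $\lambda$ by finitely many arithmetic operations and comparisons. The constants $C$ and $\lambda$ depend only on $Q$ and a bound for $y$. Negative weights cannot be avoided in general, since nonnegative weights give nonnegative Taylor coefficients.

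Combining (ii) with (12) gives a probabilistic formula.

**Corollary.** *For every solution of a QP system, with the weights of Theorem 3(ii) and the urn $\mathcal U_{n+N}$ started from its $i$-th initial composition,*
$$
\frac{d^kx_i}{dt^k}(0)=2\cdot5\cdots(3k-1)\;\mathbb E\big[w^{U_k}\big],\qquad k\ge1 .
$$

### 4.2 Lotka–Volterra systems with three interactions per variable

Let $R$ be the matrix of $\mathcal U_d$. If $X$ solves (11), the functions $Y_\alpha=X^{R_\alpha}$ solve
$$
\dot Y_\alpha=Y_\alpha\sum_\beta R_{\alpha\beta}Y_\beta . \tag{13}
$$
Each sum in (13) consists of three variables with coefficient one, repetitions being allowed. The system has no free parameter, and we consider it on all of $\mathbb R^K$.

**Theorem 4.** *Every solution of (2) that is bounded on $[0,T)$ has the form $y_i=Y_F+Y_{G_i}$ for a solution $Y$ of (13) on $[0,T)$. Moreover, the flow of (2) on any compact invariant set is topologically conjugate, with no change of time, to the flow of (13) on a compact invariant set. The inverse of the conjugacy is given by the same linear formula.*

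**Proof.** The first statement follows from $Y_F=-C$ and $Y_{G_i}=C+y_i$.

For the second, let $\mathcal K$ be the compact invariant set. Choose $C$ and $\lambda$ so that the inequalities $C+p\ge1$ and (10) hold along all trajectories $y(t)$, $t\in\mathbb R$, in $\mathcal K$.

Say that a function has *rate* $\gamma$ if it equals $E^\gamma g(y(t))$, where $g$ is continuous on $\mathcal K$ and is the same for all trajectories. A principal member $h$, its derivatives and the $\phi_\mu$ in (9) all have rate $\gamma$. The primitive from $-\infty$ of a function of rate $\gamma$ again has rate $\gamma$. Its function $g$ is the continuous function
$$
y(0)\longmapsto\int_{-\infty}^0e^{\gamma\lambda\tau}g(y(\tau))\,d\tau .
$$

At each stage of the proof of Lemma 2, now define $a_1$ and $a_2$ as iterated primitives from $-\infty$. They and their derivatives up to order $2\ell-1$ are positive. Identity (6) still holds: both sides have the same derivative of order $2\ell-1$, and all their lower derivatives tend to $0$ at $-\infty$. We obtain a network on $\mathbb R$ with the same wiring.

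The logarithmic derivative of each member is a fixed continuous function of $y(t)$. This is clear for $E$, $F$ and the $G_i$. For the other members, including the $P_i$, it is a quotient of two functions of the same rate with positive denominator.

By the proof of Lemma 3, each $Y_\alpha$ is zero or, up to sign, one of these logarithmic derivatives. Hence $Y(t)=\Phi(y(t))$ for a continuous map $\Phi$ on $\mathcal K$. The linear formula is a left inverse of $\Phi$, so $\Phi$ is a homeomorphism onto its image. ∎

By the reduction in Section 2.1, the second statement applies to every compact invariant set of every polynomial vector field, chaotic attractors included.

### 4.3 Example

A small urn shows how (7) performs an addition. Let $\theta_1,\theta_2>0$ and $\Theta=\theta_1+\theta_2$. Put
$$
h=e^{\theta_1t}+e^{\theta_2t},\qquad a_i=\theta_i^2e^{\theta_it},\qquad \kappa_i=\theta_i^{1/3}.
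$$
Then $\ddot h=a_1+a_2$. Define $P_1,P_2$ as in (7), with $f=h$ and $b_i=1$. The following urn has fourteen colours, each named after the function it carries.

| Colour drawn | Balls added | Weight |
|---|---|---|
| $h$ | $P_1,\ P_2,\ 1/h$ | $2$ |
| $\pm1/h$ | $P_1,\ P_2,\ -1/h$ | $\pm1/2$ |
| $P_i$ | $a_i,\ 1/P_1,\ 1/P_2$ | $\Theta$ for $i=1$; $1$ for $i=2$ |
| $1/P_i$ | $-a_i,\ 1/P_1,\ 1/P_2$ | $1/\Theta$ for $i=1$; $1$ for $i=2$ |
| $\pm a_i$ | $\kappa_i,\ \kappa_i,\ \kappa_i$ | $\pm\theta_i^2$ |
| $\kappa_i$ | $0,\ 0,\ 0$ | $\theta_i^{1/3}$ |
| $0$ | $0,\ 0,\ 0$ | $0$ |

These functions satisfy (11). Starting from one ball of colour $h$, Theorem 2 gives $H=h$, that is,
$$
\mathbb E\big[w^{U_k}\big]=\frac{\theta_1^k+\theta_2^k}{1\cdot4\cdots(3k-2)} .
$$
The first two steps can be checked directly. After one draw, $w^{U_1}=\Theta$. The four possible second draws multiply this by $\Theta/2$, $-\Theta/2$, $\theta_1^2/\Theta$ and $\theta_2^2/\Theta$. The mean is $(\theta_1^2+\theta_2^2)/4$, as predicted.

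### 4.4 Some consequences and the size of the urn

#### 4.4.1 The functions generated by urns

The components of solutions of polynomial systems are the constructible differentially algebraic series of Bergeron and Reutenauer [16]. Urns of balance three generate exactly this class, up to an additive constant.

**Theorem 5.** *For a real analytic germ $f$ with $f(0)>0$, the following are equivalent.*

1. *$f$ is a component of a solution of a real polynomial differential system.*
2. *$f$ is the history generating function, at real weights, of an urn with nonnegative integer matrix, balanced or not.*
3. *$f$ is the history generating function, at real weights, of an irreducible urn of balance $3$ started from two balls.*

**Proof.** Clearly 3 implies 2. A polynomial in the components of a solution can be adjoined as a further component, so 2 implies 1 by Theorem 2.

Assume 1. Adjoin $g=1/f$, which satisfies $\dot g=-g^2\dot f$, and then adjoin $g\dot f$. The system is still polynomial. After the reduction to (2), the function $\dot f/f$ is one of the coordinates $y_i$. Theorem 3(i), on a short interval and with $\xi_i=f(0)$, gives 3. ∎

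#### 4.4.2 A lower bound on the number of colours

The size of $\mathcal U_d$ is optimal for Theorem 3(i) up to the logarithmic factor, even among urns of larger balance or no balance.

**Theorem 6.** *Consider an urn with $K$ colours and nonnegative integer matrix, together with $d$ initial compositions. Suppose that for every $Q$ there are real weights such that $H_i(w,t)=\exp\int_0^ty_i$ near $t=0$ for all $i$, where $y$ solves (2) with $y(0)=(1,\dots,1)$. Then $K\ge d^2(d+1)/2$.*

**Proof.** Put $\delta=d(d+1)/2$. By Theorem 2, each $y_i=\dot H_i/H_i$ is a fixed linear combination of the monomials $X^{R_\alpha}$. Hence every derivative of $y$ at $0$ is a fixed polynomial in $w$.

Let $W$ be the Wronskian at $0$ of the $\delta$ functions $y_jy_k$, $j\le k$. If $W\ne0$, the first $\delta$ derivatives of $y$ at $0$ determine $Q$, by Cramer's rule applied to (2) and its derivatives. So there is a fixed rational map $\Psi$, smooth on an open subset of $\mathbb R^K$, whose image contains every $Q$ with $W\ne0$.

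These $Q$ form an open subset of $\mathbb R^{d\delta}$. To see that it is not empty, take $\dot y_j=-2^{j-1}y_1y_j$, whose solution is $y_j=(1+t)^{-2^{j-1}}$. The numbers $2^{j-1}+2^{k-1}$, $j\le k$, are distinct, so $W$ is a nonzero Vandermonde determinant up to sign.

If $K<d\delta$, the image of $\Psi$ has measure zero, which is a contradiction. ∎

## 5. Conclusions and perspectives

The integrality and balance conditions of [5] are not needed to solve a QP system by an urn. One irreducible urn of balance three handles all systems of a given size, exactly and in the original time. The price is a larger number of colours and the use of signed weights. The trajectories we construct start from special initial values, and we make no claim about their stability under perturbations of these values.

The main remaining question is the least possible balance. Balance $0$ produces only exponentials, and we do not know whether balance $1$ or $2$ suffices. The number three comes from (7), where the factor $a_i$ must be accompanied by both $P_1^{-1}$ and $P_2^{-1}$. It is also open whether the logarithmic factor in Theorem 3 can be removed. Finally, Theorem 5 covers the history generating functions of unbalanced urns, but not their probability laws, which are the subject of the other question raised in [5].
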